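# Reducing the genus of two-component R-links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gompf, Scharlemann and Thompson proved that a smallest genus counterexample to Property 2R is not fibered, by showing that handleslides lower the genus of a fibered component. We replace fiberedness by the existence of two linked product disks for each minimal genus Seifert surface. For fibered knots we lower the genus by two whenever a Nielsen fixed point index is nonzero. We also prove Property 2R, without stabilization, for two infinite families of knots that do occur in two-component R-links.

## 1. Introduction

A *2R-link* is a 0-framed link L = U ∪ V in S³ whose surgery is Y = #²(S¹×S²). A knot has *Property 2R* if every 2R-link containing it is handleslide equivalent to the unlink. Otherwise it is a *counterexample*.

### Previous results

Gompf, Scharlemann and Thompson [GST] proved that the unknot has Property 2R. The proof of their main theorem [GST, Theorem 3.3] shows that if U is fibered of genus g > 0, then handleslides produce a component of genus at most g−1. Hence no smallest genus counterexample is fibered. They also characterized the 2R-links containing a genus two fibered knot, and argued that the square knot is probably a counterexample.

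Meier and Zupan [MZ] showed that a 2R-link with a fibered component is stably equivalent to the union of that component and a Casson–Gordon derivative. They proved that T(p,q) # T(−p,q) has *weak* Property 2R, in which unknots and Hopf pairs may be added. Recent work proves stable triviality of particular links [DPY, D] and disproves a homological variant of the conjecture [LOZ].

Knots that lie in no 2R-link have Property 2R vacuously. To my knowledge, the unknot was the only knot known both to lie in a 2R-link and to have Property 2R.

### New results

Cut the exterior of U along a Seifert surface F. The result has boundary F₋ ∪ (∂F×I) ∪ F₊. A *product disk* is a properly embedded disk meeting ∂F×I in two spanning arcs. A **product handle** for F is a pair of disjoint product disks whose spanning arcs alternate around ∂F×I.

Fiberedness asks that the whole complement of F be a product. A product handle asks only for a product region of genus one, however large the genus of F.

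**Theorem A.** *Let L = U ∪ V be a 2R-link. If every minimal genus Seifert surface of U has a product handle, then L is handleslide equivalent to a link with a component of genus at most g(U)−1.*

For a nontrivial fibered knot U, cap off the fiber to a closed surface R. The monodromy h: R → R fixes the center p of the capping disk. Let ind(U) be the fixed point index of the Nielsen class of p. Call U *one-pronged* if, in the Nielsen–Thurston form of h relative to p, the piece containing p is pseudo-Anosov with exactly one prong at p.

**Theorem B.** *Let L = U ∪ V be a 2R-link with U nontrivial and fibered. If ind(U) ≠ 0, then L is handleslide equivalent to a link with a component of genus at most g(U)−2. Every prime fibered knot that is not one-pronged has nonzero index.*

**Theorem C.** *The following knots have Property 2R:*

1. *every genus two fibered knot that is neither one-pronged nor the square knot;*
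2. *an infinite family of genus two fibered knots Uₙ, with U₀ = 4₁ # 4₁;*
3. *the pretzel knots P(−3,3,2n+1), n ∈ ℤ, which include the stevedore knot 6₁.*

*Every knot in (2) and (3) lies in a 2R-link.*

The only topologically slice knots with at most seven crossings are the unknot, 6₁ and the square knot. So **every knot with at most seven crossings, except possibly the square knot, has Property 2R.**

**Corollary D.** *Let U be a smallest genus counterexample, of genus g.*

1. *U has no nontrivial fibered connected summand.*
2. *U does not bound a Murasugi sum of the fiber of a nontrivial fibered knot with a surface that is the unique minimal genus Seifert surface of a knot.*
3. *If the Alexander polynomial of U has breadth 2g, then the knot Floer homology of U in Alexander grading g has rank at least 3.*

The theorem of [GST] is the case of (1) in which the summand is U itself. It is equivalent to the bound 2 in place of 3 [Ni].

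We do not decide whether counterexamples exist. Some hypothesis in Theorem B is probably necessary: its conclusion for the square knot would make all the Akbulut–Kirby presentations Andrews–Curtis trivial [GST, §7].

## 2. Preliminaries

Throughout, L = U ∪ V is a 2R-link and U has genus g ≥ 1. Let M be the 0-surgery on U, and let U′ ⊂ M be the dual knot. Let μ and λ be the meridian and the surgery slope of V. If X contains V, then X(λ) denotes the surgered manifold, and X − V denotes the exterior of V. Thus M(λ) = Y. We write x for the Thurston norm.

We use the following facts from [GST, §§2–3].

- The components of L are topologically slice and have linking number zero.
- Any isotopy of the framed knot V in M is realized by handleslides of V over U.
- The unknot has Property 2R.

By [Ga2], M is irreducible, and every nonseparating connected closed orientable surface in M has genus at least g. Call such a surface *taut* if its genus equals g. Taut surfaces are incompressible.

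Since π₁(Y) is free, V does not lie in a ball in M. So M − V is irreducible. For the same reason:

> (∗) If V lies in the interior of X ⊂ M, and ∂X is a nonempty union of incompressible surfaces of positive genus, then ∂X compresses in X(λ).

The next lemma is the last step in the proof of [GST, Theorem 3.3].

**Lemma 1.** *If a connected closed orientable surface S ⊂ Y of genus k meets U′ transversely once, then L is handleslide equivalent to a link with a component of genus at most k.*

*Proof.* Let V′ ⊂ Y be the knot dual to V. Remove the points of V′ ∩ S by sliding V′ over U′ along arcs in S. Dually, these are slides of U over V [GST, Lemma 2.1]. The punctured surface S is then a Seifert surface for the resulting knot. ∎

**Lemma 2 (Gabai).** *Let Z be a compact, connected, orientable, irreducible 3-manifold whose boundary is a torus P. For distinct slopes α, β and any z ∈ H₂(Z),*

$$x_Z(z)=\max\{x_{Z(\alpha)}(z),\,x_{Z(\beta)}(z)\}.$$

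*Proof.* Filling cannot increase the norm. Assume z ≠ 0, and let S be an incompressible norm-minimizing representative. By [Ga1, Corollary 2.4], S remains norm-minimizing in all but at most one filling, which proves the lemma.

That result is often quoted with the extra hypothesis that every torus I-cobordant to P in Z − S is boundary parallel. Here an *I-cobordism* is a cobordism for which each end injects on H₁. We recall how to remove this hypothesis.

By Haken finiteness, choose a maximal I-cobordism C ⊂ Z − S from P to a torus T. Then Z₀ = Z − C satisfies the hypothesis and has incompressible boundary T.

Suppose T is incompressible in C(α). A minimizing surface in Z(α) can be taken to meet T in essential curves. Its part in Z₀, closed up with annuli parallel to T, represents [S] and has no larger complexity. So the norm does not drop.

Otherwise Z(α) is the connected sum of a filling Z₀(α′) and a closed manifold, where α′ is a nonzero multiple of α in H₁(C). Distinct slopes α give distinct slopes α′, so the result for Z₀ applies. ∎

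## 3. Proof of Theorem A

Assume the hypothesis of Theorem A. Let R ⊂ M be a capped-off minimal genus Seifert surface. Let N be the complement of an open product neighborhood of R, with ∂N = R₋ ∪ R₊.

The manifold N is obtained from the Seifert surface complement by attaching a 2-handle with cocore u = U′ ∩ N. The Seifert surface complement has H₂ = 0. Hence H₂(N) ≅ ℤ is generated by [R₊] and is detected by intersection with u.

The 2-handle and neighborhoods of the two product disks form a product

$$W=\Sigma\times I\subset N,\qquad W\cap\partial N=\Sigma\times\partial I,\qquad u=\{p\}\times I,$$

where Σ is a one-holed torus.

If g = 1, the complement of W in N is bounded by a sphere, so it is a ball and M is a torus bundle. The Alexander polynomial of U is then t²−t+1 or t²−3t+1. This contradicts sliceness. So assume **g ≥ 2**.

### Step 1. Positioning taut surfaces

**Lemma 3.**

(a) *Any finite family of disjoint taut surfaces in the interior of N can be moved by an isotopy of N so that each meets W in a single level Σ×{s}.*

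(b) *Every taut surface in M is isotopic to a capped-off minimal genus Seifert surface.*

*Proof.* (a) The annulus A₀ = ∂Σ×I is incompressible, since g ≥ 2. Isotope the family to meet A₀ minimally. All intersection curves are then essential, and the pieces in W are incompressible. By the classification of incompressible surfaces in a product [W, Proposition 3.1], each piece is parallel to a level or is an annulus parallel into A₀. Minimality excludes annuli, so we may assume all pieces are levels.

Each member of the family has algebraic intersection ±1 with u. If it contains more than one level, then two of its consecutive levels are oppositely oriented. Replace these two by the annulus of A₀ between them. This preserves the homology class, raises χ by 2, and creates no spheres. That contradicts tautness.

(b) By (a), a taut surface disjoint from a capped-off minimal genus Seifert surface can be isotoped to meet U′ once. It is then itself such a surface. So it suffices to join any two taut surfaces S and S′ by a sequence of taut surfaces in which consecutive terms are disjoint up to isotopy. We use the standard argument of [Ka].

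Arrange that all curves of S ∩ S′ are essential, and suppose there is at least one. In the infinite cyclic cover, fix a lift S₀ of S, and let S₁ be the highest lift of S′ meeting it. Let S↓ be the frontier of the region below both lifts, and S↑ the frontier of the region above both.

Each of S↓ and S↑ projects to an embedded surface, without spheres, representing a generator of H₂(M). Their Euler characteristics sum to 4−4g, so each equals 2−2g.

Push S↓ slightly down. It then lies strictly between S₀ and the next lower lift of S. Its projection has a taut component, which is disjoint from S and meets S′ in a proper subset of the curves of S ∩ S′. Now use induction on the number of curves. ∎

Since V is null-homologous in M, a generator of H₂(M) comes from H₂(M − V). The norm of Y vanishes, so by Lemma 2 this class has norm 2g−2 in M − V. Thus V misses a taut surface. By Lemma 3(b), after an isotopy of V and a suitable choice of R, we may assume that **V lies in the interior of N**.

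### Step 2. An annulus that misses V

The homomorphism H₁(Σ) → ℤ given by σ ↦ (σ×I)·V has a primitive element in its kernel. So we can choose oriented simple closed curves σ, σ′ ⊂ Σ that meet once, with (σ×I)·V = 0 and p ∈ σ′. Let a, a′ ∈ H¹(N) be dual to σ×I and σ′×I.

**Proposition 4.** *There are disjoint taut surfaces C₋, C₊ ⊂ N, possibly equal to R₋ or R₊, that cobound a region N′ containing V, and there is an annulus B ⊂ N′ − V running from C₋ to C₊ on whose core a′ is nonzero.*

The device of obtaining annuli from the sum of two oppositely perturbed norm-minimizing surfaces appears in [Ni], following a suggestion of Gabai, and in [AZ].

*Proof.* **A norm estimate.** Glue R₊ to R₋ by a diffeomorphism that identifies (y,1) with (y,0) for all y ∈ Σ. This gives a closed orientable manifold M\*, generally different from M. It contains the glued surface, again called R, and the torus T = σ×S¹.

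The manifold Z = M\* − V is irreducible. Since T·V = 0, some θ ∈ H₂(Z) maps to [T]. Put z± = n[R] ± θ. By (∗), R compresses in M\*(λ). Therefore

$$x_{M^*}(z_\pm)\le n(2g-2),\qquad x_{M^*(\lambda)}(z_\pm)\le n(2g-4)+x_{M^*(\lambda)}(\theta).$$

For large n, Lemma 2 gives x_Z(z±) ≤ n(2g−2). Choose incompressible representatives S± ⊂ Z without spheres, so that

$$\chi(S_\pm)\ge n(2-2g).\tag{1}$$

**Normalization near R.** Isotope S± to meet R in essential curves and to be vertical in a collar R×[−1,1] that misses V. Write S± ∩ R = f±⁻¹(0) and σ = f⁻¹(0) as cooriented regular level sets of maps f±, f: R → ℝ/ℤ. The map f± is homotopic to ±f, so ±f − f± lifts to a function k±: R → ℝ.

Fix an integer m > max|k±|. Choose functions G±: R×[−1,1] → ℝ such that

- ∂G±/∂t > 0;
- G±(y,t) = mt near t = ±1;
- G±(y,t) = k±(y) + t near t = 0.

Replace the part of S± in the collar by {f± + G± = 0}. Reparametrizing each vertical segment identifies this set with {f± + mt = 0}. So the new surface is the oriented sum of the old one with 2m copies of R, and it has no spheres. After replacing n by n+2m, it represents z± and (1) still holds.

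Near R we now have S± = {t ± f = 0}. Thus S₊ and S₋ cross transversely along σ and meet R nowhere else.

Compress S± along disks missing R for as long as possible, discarding spheres. Then make the two surfaces transverse and remove inessential intersection circles by innermost disk exchanges. These operations take place away from R, because σ is essential in M\*. They preserve the homology classes and (1). Every curve of S₊ ∩ S₋ is now essential in both surfaces.

**The sum.** Let C be the oriented sum of S₊ and S₋. It has no spheres, and χ(C) ≥ 2n(2−2g). Near σ it is modeled on t² − f² = ε with ε > 0, so it misses R. Thus C lies in the interior of N − V. Intersecting with u shows that [C] = 2n[R₊] in H₂(N).

Now regard N as a subset of M again. Each component of C represents 0 or ±[R₊], and the nonzero ones have genus at least g. The bound on χ(C) therefore forces C to consist of 2n taut surfaces and some null-homologous tori.

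Each taut component separates R₋ from R₊. Each torus bounds a region in the interior of N, and this region contains no taut component. Order R₋, the taut components and R₊ from bottom to top. Let C₋ and C₊ be the consecutive ones for which the region N′ between them contains V. Let Q be the closure of the component of N′ − C adjacent to C₋ and C₊. Its other boundary components are null-homologous tori.

**The annuli.** Near a double curve, choose normal coordinates (ξ,η) with S₊ = {ξ = 0}, S₋ = {η = 0} and C = {ξη = ε}. The segment of ξ = η between the two sheets of C sweeps out an annulus that misses V. The annulus at σ is cut in two by R.

Let 𝓑 be the union of those annuli that lie in Q. A loop in Q crosses S₊ algebraically exactly as it crosses 𝓑, suitably cooriented. So 𝓑 is dual to a|Q. For each component C₀ of ∂Q it follows that

$$a'(\partial\mathcal B\cap C_0)=\pm(a\smile a')[C_0].\tag{2}$$

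The right side is ±1 for C₊ and 0 for each torus.

Discard the annuli on whose cores a′ vanishes. Equation (2) is unchanged. On each torus of ∂Q, the remaining boundary curves are essential and parallel, and by (2) the two orientations occur equally often. Successively join adjacent opposite curves by annuli and push these slightly into Q.

We obtain an oriented union of annuli and tori in N′ − V with boundary in C₋ ∪ C₊. It still satisfies (2) on C₊. An annulus with both ends on C₊ contributes zero. So some annulus B joins C₋ to C₊, and a′ is nonzero on its core. ∎

### Step 3. Compressing away from U′

Apply Lemma 3(a) to C₋ and C₊, carrying V and B along. We may then assume N′ ∩ W = Σ×[s₋,s₊]. In particular each C± meets U′ once.

The annulus A′ = σ′×[s₋,s₊] contains U′ ∩ N′ as a spanning arc. Make B transverse to A′. Their boundary curves on C₊ have nonzero algebraic intersection, so some arc e of B ∩ A′ runs from C₋ to C₊.

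Any two spanning arcs of A′ are isotopic when their endpoints are free to move. So an isotopy of M preserving N′ carries e to U′ ∩ N′. Apply it to V and B. We now have

$$U'\cap N'\subset B,\qquad V\cap B=\emptyset .$$

By (∗), ∂N′ has a compressing disk D in N′(λ). Choose D transverse to B with |D ∩ B| minimal. No intersection arc spans B, since ∂D lies in one component of ∂N′. An innermost inessential circle or an outermost arc in B could be used to cut D and produce a compressing disk with fewer intersections. So D ∩ B consists of cores of B.

If there were such a core, an innermost disk of D together with a subannulus of B, pushed off B, would be a compressing disk missing B. Here we use that the curves of ∂B are essential. Hence D ∩ B is empty, and D misses U′.

Compress C₋ or C₊ along D. The component that meets U′ does so once and has genus at most g−1. All our isotopies of V are realized by handleslides, so Lemma 1 proves Theorem A. ∎

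## 4. Proof of Theorem B

Write M = R×[0,1]/(y,1)∼(h(y),0), so that U′ is the orbit of p. Let h̃ be a lift of h to the universal cover that fixes a lift p̃ of p. The Nielsen class of p is the projection of Fix(h̃).

We use the homotopy invariance of the index [J]: if ind(U) ≠ 0, then any map obtained from h̃ by lifting a homotopy of h has a fixed point.

### The genus bound

Genus one fibered knots are not slice, so g ≥ 2. By [GST, proof of Theorem 3.3, Corollary 4.3 and Proposition 4.7]:

- V is isotopic in M to an essential curve c in a fiber, with the surface framing;
- h(c) can be isotoped off c in R;
- h(c) is not isotopic to c.

The isotopy that separates h(c) from c may cross p. The index hypothesis removes this difficulty.

Choose an isotopy hₛ from h₀ = h to a map h₁ with h₁(c) ∩ c = ∅. Lift it, starting at h̃. The final lift h̃₁ fixes a point q̃. Its projection q is fixed by h₁, so

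$$q\notin c\cup h_1(c).$$

The map (y,s) ↦ (h⁻¹hₛ(y), s) identifies the mapping torus of h₁ with M. It carries c×{1/2} to a framed curve isotopic to V. It carries the orbit of q to the section γ(s) = h⁻¹hₛ(q), which has a lift satisfying

$$\tilde h(\tilde\gamma(1))=\tilde\gamma(0).$$

The universal cover of R is contractible, so the paths satisfying this equation form a connected space. This space contains the constant path at p̃. Hence the orbit of q is isotopic to U′ through sections.

After handleslides of V over U, we may therefore assume that M is the mapping torus of h₁, that U′ is the orbit of q, and that V = c×{1/2}.

The annuli c×[0,1/2] and c×[1/2,1] miss U′. After surgery on V they cap off to disjoint disks, whose boundaries on R×{0} are c and h₁(c). Compress R×{0} along both disks. The two curves are essential and nonparallel, and either both or neither separate. There are three cases.

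- If their union does not separate, the result has genus g−2.
- If neither separates but their union does, the result has two components of positive genus, with genera summing to g−1.
- If both separate, the result has three components of positive genus, with genera summing to g.

In each case the component that meets U′ has genus at most g−2 and meets U′ once. Lemma 1 gives the bound.

### Nonvanishing of the index

Let U be prime and not one-pronged. Put h in Nielsen–Thurston form relative to p, and let Ω be the piece containing p. The reducing curves remain essential in R.

Suppose h|Ω is pseudo-Anosov, with k ≥ 2 prongs at p. It remains pseudo-Anosov when the marking is forgotten. An interior fixed point of a pseudo-Anosov piece is a Nielsen class by itself [JG, §3]. Its index is 1−k if the prongs are fixed and 1 otherwise. Both values are nonzero.

Suppose h|Ω is periodic. It is not the identity, since otherwise the outermost JSJ piece of the knot exterior would be a composing space and U would be composite. So h̃ acts on the lift of Ω containing p̃ as a nontrivial rotation of finite order. It fixes only p̃ there and preserves no boundary line. It therefore moves every complementary region of that lift off itself. Thus Fix(h̃) = {p̃}, and ind(U) = 1. ∎

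## 5. Proof of Theorem C

Since the unknot has Property 2R, Theorem B shows that every genus two fibered knot of nonzero index has Property 2R.

### Part (2)

Blow up the origin of T² = ℝ²/ℤ² to its circle of rays, obtaining a one-holed torus S. The matrix

$$\begin{pmatrix}2&1\\1&1\end{pmatrix}$$

induces a map φ: S → S whose mapping torus E is the figure-eight knot exterior. The fixed points of φ are the four eigenrays, and their orbits are meridians.

The 0-surgery on U₀ = 4₁ # 4₁ is the double of E, and the dual knot is a meridian on ∂E. So R is the double of S, h is the double of φ, and p is one of the four fixed points. Each of these is a saddle, of index −1.

Let α ⊂ S be the arc given by the closed geodesic through the origin in direction (1,0). Its image has direction (2,1), so α ∩ φ(α) = ∅. The double c of α is therefore disjoint from h(c) and from p. The classes of c and h(c) in H₁(R) are independent.

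Regard c as a knot V on the fiber of U₀. Reflection of the double induces an orientation-reversing diffeomorphism of S³ that preserves the fiber and V. So the surface framing of V is zero. We now use two results about genus two fibered knots.

- By [GST, Corollary 5.4], a curve of surface framing zero that is disjoint from, and not isotopic to, its image in the closed fiber forms a 2R-link with the knot.
- By [GST, Proposition 5.1], if the disjointness also holds in the punctured fiber, then that curve is unknotted.

So U₀ ∪ V is a 2R-link and V is unknotted.

Stallings twists along V give fibered knots Uₙ ⊂ S³ with monodromy hτⁿ, where τ is the Dehn twist along c. Support τ in an annulus ν so thin that h(ν) ∩ ν = ∅. Then hτⁿ has no fixed point in ν and equals h outside ν. All its fixed points have index −1, so ind(Uₙ) < 0. Hence Uₙ has Property 2R.

The curve c still has surface framing zero, and hτⁿ(c) = h(c). So Uₙ lies in a 2R-link.

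It remains to distinguish the knots. On H₁(R), write τ = 1 + κ, where κ(y) = ±⟨y,c⟩c. Then κ² = κhκ = 0. The polynomial q(t) = t²−3t+1 annihilates h, so

$$q(h\tau^n)=n\,h\,(h\kappa+\kappa h-3\kappa).$$

The operator in parentheses is nonzero, because c and h(c) are independent. Thus the greatest common divisor of the entries of q(hτⁿ) is a fixed positive multiple of |n|. This number is unchanged by conjugating or inverting the monodromy. So the knots Uₙ with n ≥ 0 are distinct.

### Part (1)

Prime knots are covered by Theorem B. A composite fibered knot of genus two is a sum of two knots, each a trefoil or the figure-eight. By determinant and signature, it is slice only if it is the square knot or U₀. The latter was treated above.

### Part (3)

Let U = P(−3,3,2n+1). On its standard genus one Seifert surface, the curve through the −3 and 3 bands is unknotted and has surface framing zero. After 0-surgery on this curve, U bounds a disk in S¹×S². So U lies in a 2R-link.

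Now let U ∪ V be any 2R-link. We use three surgery theorems.

**(G)** [Ga3, Theorem 1.1]. Suppose a knot in a solid torus is not in a ball, and a nontrivial surgery on it has compressible boundary. Then either the knot is a braid and the result is a solid torus, or the result has a closed summand with finite nontrivial H₁.

**(S)** [Sc, Theorem 6.1]. Suppose a knot in a manifold with compressible boundary has irreducible, boundary-irreducible exterior. If a nontrivial surgery on it is reducible, then the knot is cabled and the slope is the cabling slope. In particular the result has a lens space summand.

**(ST)** [ST, Theorem 0.1]. If S×{0} compresses after a nontrivial surgery on a knot in S×I, where S is a compact orientable surface, then the knot is parallel to an essential curve in S×{0} and the slope is the surface framing.

By [BS2, Lemma 4.1 and its proof], the capped-off Seifert torus R is the only JSJ torus of M. Its complement N is the exterior of the (2,4) torus link. This is Seifert fibered over the annulus, with one exceptional fiber of order two. Hence every incompressible torus in M is isotopic to R.

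By Lemma 2, V misses a nonseparating torus, so we may assume V ⊂ N. By (∗), ∂N compresses in N(λ).

**Claim.** *V is parallel to an essential curve in ∂N, and λ is the surface framing.*

Given the claim, isotope V to a pushoff of a curve in R that misses U′. Then R compresses in Y along a disk missing U′, giving a sphere that meets U′ once. Lemma 1 produces an unknotted component, and Property 2R follows.

To prove the claim, note that Z = N − V is irreducible with three torus boundary components. By Thurston's hyperbolization theorem, it is Seifert fibered, toroidal or hyperbolic.

**Z is Seifert fibered.** If λ were not the fiber slope, N(λ) would be Seifert fibered with two boundary components, and its boundary would be incompressible. So λ is the fiber slope. A vertical annulus gives the required parallelism.

**Z contains an essential torus T.** This torus is incompressible in M − V. There are three possibilities in N.

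(i) *T is incompressible in N.* Then it is boundary parallel, and V lies in the collar it cuts off. The claim follows from (∗) and (ST).

(ii) *T bounds a solid torus J.* Then V ⊂ J, and V is neither a core of J nor contained in a ball. Since T compresses in Y, it compresses in J(λ). By (G), V is a braid of winding number w ≥ 2 and J(λ) is a solid torus. For the dual knot V′,

$$H_1(J(\lambda))/[V']\cong H_1(J)/[V]\cong\mathbb Z/w,$$

since both groups are the quotient of H₁(J − V) by μ and λ. So [V′] is divisible by w in H₁(Y). This is impossible, because V′ is isotopic to a meridian of V, which is a basis element of H₁(Y).

(iii) *T bounds a nontrivial knot exterior E contained in a ball.* Then V lies in X = M − int E, and X − V is irreducible and boundary-irreducible. The torus T compresses in both X and X(λ). The manifold X(λ) is not a solid torus, since b₁(X(λ) ∪ E) = 2. So it is reducible. By (S), Y has a lens space summand, a contradiction.

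**Z is hyperbolic.** Label the boundary components so that R₋ compresses in N(λ), along a slope δ. Let e be the exceptional fiber of N, and let s ⊂ R₊ be a curve meeting a regular fiber r once. Then H₁(N) is free on s and e, with r = 2e, and H₁(R₋) has basis s+e, r. Write

$$[V]=v_1s+v_2e,\qquad [\delta]=k(s+e)+lr,\qquad \gcd(k,l)=1.$$

Filling R₊ along s+jr gives a solid torus Jⱼ, whose homology is generated by e and in which s = −2je. For large j, the manifold Jⱼ − V is hyperbolic. By (S), Jⱼ(λ) is irreducible, so it is a solid torus with meridian δ. By (G), V is a braid in Jⱼ, of winding number w = |v₂ − 2jv₁| ≥ 1.

The new meridian δ represents ±w² in H₁(Jⱼ). To see this, note that H₁(Jⱼ − V) has a basis μ, ℓ, where ℓ is a longitude of Jⱼ. The boundary of Jⱼ carries the subgroup generated by wμ and ℓ. We have λ = bμ + wℓ for some b, and gcd(b,w) = 1 because H₁(Jⱼ(λ)) ≅ ℤ. So the kernel on the boundary is generated by wλ, which represents w² in H₁(Jⱼ).

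Consequently

$$|k+2l-2jk|=(v_2-2jv_1)^2\qquad\text{for all large } j.$$

This forces v₁ = 0, and then k = 0. Hence l = ±1 and v₂² = 2, which is impossible.

This proves the claim and Theorem C. ∎

## 6. Proof of Corollary D

Handleslides of a link that is not handleslide trivial give another such link, and both its components are counterexamples. So, by Theorem A, a smallest genus counterexample has a minimal genus Seifert surface without a product handle.

**(1)** Suppose U = K # J with J nontrivial and fibered, and K possibly trivial. Every minimal genus Seifert surface of U can be isotoped to meet the decomposing sphere in one arc. It is then the boundary sum of a surface for K and the fiber of J. Two disjoint arcs with alternating endpoints in that fiber, away from the summing arc, give a product handle.

**(2)** Let F be such a Murasugi sum of a fiber F₀ and a surface F₁, along a polygon D. Kobayashi [Ko] proved that Murasugi sum with a fiber surface preserves uniqueness of minimal genus Seifert surfaces. So it suffices to find a product handle for F.

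Choose disjoint arcs in F₀ − D that cut F₀ into a disk. Their product disks persist in the complement of F. Cutting F along these arcs gives a copy of F₁, which has connected boundary. If no two arcs had alternating endpoints, every cut would add a boundary component. So two of them give a product handle.

**(3)** Rank one means that U is fibered [Ni], which (1) excludes. Suppose the rank is two.

First let g ≥ 2. By Li and Ye [LY], U has a unique minimal genus Seifert surface F. Under our hypothesis on the Alexander polynomial, its complement is the union, along product annuli, of a product and a single piece G. This piece is a solid torus or a trefoil exterior, with two sutures of slope ±2.

Thus G meets F₊ in one annulus. Its core is essential in the capped-off surface. Otherwise M would have as a summand the filling of G along a suture, which has H₁ ≅ ℤ/2. Since g ≥ 2, the component of the complement of this annulus that contains ∂F has positive genus. The product over that component supplies a product handle.

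Now let g = 1. By Baldwin and Sivek [BS1, Theorem 1.2], up to mirroring, one of the following holds:

- U has determinant 7, so it is not slice;
- U = P(−3,3,2n+1), which has Property 2R by Theorem C;
- U is the positively clasped 2-twisted Whitehead double of the right-handed trefoil.

For the last knot we use Cooper's obstruction (see [COT]). If a genus one knot with nontrivial Alexander polynomial is topologically slice, then a genus one Seifert surface contains a nonseparating curve of surface framing zero whose signature function has integral zero.

The standard surface has Seifert quadratic form −y² + yz + 2z², where z counts passages over the knotted band. The curves of framing zero are (2,1) and (−1,1). For a trivial companion these are the two unknotted curves of framing zero on the stevedore's surface. Each passes once over the knotted band, so here both are trefoils. The signature function of a trefoil has nonzero integral. So this knot is not slice and is not a counterexample. ∎
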